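# Internal vector axioms for matroids over tracts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anderson characterized the covector sets of strong matroids over a tract by a condition on all reduced row-echelon forms. We give a basis-free characterization, valid over every tract, by a single elimination condition. We prove that elimination and a closure axiom characterize covector sets exactly when the tract is perfect. Internal axioms were previously known for stringent hyperfields. We deduce vector axioms for weak matroids over every commutative tract. Over a perfect hyperfield, we show that classical two-vector elimination can be used exactly when hypersums have the Helly property. Finally, we disprove Anderson's Weak Closure Conjecture and answer her two questions on composition and flats over the phase hyperfield.

## 1. Introduction

### Previous results

Let $F$ be a tract with null set $N$, and let $E$ be a finite set. Anderson's main theorem [A, Theorem 2.18] says that $W\subseteq F^E$ is the covector set of a strong $F$-matroid if and only if it consists exactly of the vectors that are linear combinations of every nearly reduced row-echelon form of $W$, for every support basis. This remains the axiomatization used in recent work, even over perfect tracts [KL, L]. It does not cover weak matroids.

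Bowler and Pendavingh [BP] point out that this characterization is external: it quantifies over all bases, instead of saying how to obtain new vectors from old ones. They give internal axioms (scaling, composition and elimination) over *stringent* skew hyperfields, those in which $a\boxplus b$ is a singleton unless $a=-b$. Their theorem contains the vector axioms for oriented matroids [BLSWZ] and valuated matroids [MT]. To my knowledge, it is the most general previous result of this kind.

A tract is *perfect* if the vectors and covectors of every strong matroid over it are orthogonal. Stringent hyperfields are perfect [BP]. So are partial fields, strongly fused tracts and products of perfect tracts [BB, BZ].

### New results

Write $\underline X$ for the support of $X$. A **cone** is a nonempty set $W\subseteq F^E$ with $Wa\subseteq W$ for all $a\in F$.

**Definition.** A vector $X\in F^E$ is **eliminable over $W$** if the following holds. Let $k\ge0$, let $e_1,\dots,e_k\in\underline X$ be distinct, and let $Y_1,\dots,Y_k\in W$ satisfy
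$$Y_j(e_j)=-X(e_j),\qquad Y_j(e_l)=0\quad(l\ne j).$$
Then for every $f$ with $X(f)+\sum_jY_j(f)\notin N$, there is $Z\in W$ with
$$f\in\underline Z\subseteq\Big(\underline X\cup\bigcup_j\underline{Y_j}\Big)\setminus\{e_1,\dots,e_k\}.$$

The shape of this condition is borrowed from circuit elimination for infinite matroids [BDKPW] and from strong modular elimination [BB]. It involves neither bases nor modularity.

The **span** $\langle X_1,\dots,X_k\rangle$ is the set of all $Z$ such that every $L$ orthogonal to $X_1,\dots,X_k$ is orthogonal to $Z$. Our two axioms are:

- **(E)** Every member of $W$ is eliminable over $W$.
- **(C)** If $X_1,\dots,X_k\in W$, then $\langle X_1,\dots,X_k\rangle\subseteq W$.

Write $\mathcal D(M)$ and $\mathcal V^*(M)$ for the cocircuits and covectors of $M$. By duality, axioms for covector sets are also axioms for vector sets. Theorems A and C allow noncommutative multiplication.

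**Theorem A.** *Let $F$ be any tract.*

1. *A cone $W$ satisfies (E) if and only if $\mathcal D(M)\subseteq W\subseteq\mathcal V^*(M)$ for some strong $F$-matroid $M$. This $M$ is unique, and $\mathcal V^*(M)$ is the set of vectors eliminable over $W$. In particular, a cone is a covector set if and only if it equals the set of vectors eliminable over it.*
2. *The covector sets of strong $F$-matroids are exactly the cones satisfying (E) and (C) if and only if $F$ is perfect.*
3. *If $F$ is not perfect, no family of rules "$X_1,\dots,X_k\in W\Rightarrow Z\in W$" can replace (C) to give such a characterization.*

**Corollary B.** *Every commutative tract $F$ has a canonical enlargement $\widehat F$, with the same elements and the same null sums of at most three terms, such that weak $F$-matroids correspond bijectively to cones satisfying (E) and (C) over $\widehat F$. If $F$ is perfect, then $\widehat F=F$.*

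Over a hyperfield, the classical elimination axiom is:

- **(E′)** If $X,Y\in W$ and $X(e)=-Y(e)\ne0$, then some $Z\in W\cap(X\boxplus Y)$ has $Z(e)=0$.

Eppolito found that this can fail for covector sets (see [A, §7]). Anderson asked when it holds, and asked the same about properties 2 and 3 below [A, §§4.2, 7].

A *hypersum* is a set $a_1\boxplus\dots\boxplus a_n$. Call a hyperfield **Helly** if every finite family of pairwise intersecting hypersums has a common element.

**Theorem C.** *For a hyperfield $H$, the following statements, each taken for all strong $H$-matroids $M$, are equivalent.*

1. *(Elimination) $\mathcal V^*(M)$ satisfies (E′).*
2. *(Additive continuum) If $X,Y$ are covectors and $\alpha\in X(e)\boxplus Y(e)$, then some covector $Z\in X\boxplus Y$ has $Z(e)=\alpha$.*
3. *(Deletion) Every covector of $M\backslash e$ extends to a covector of $M$.*
4. *(Farkas property) If hypersums $(A_e)_{e\in E}$ satisfy $0\in\boxplus_eC(e)A_e$ for every circuit $C$, then $\prod_eA_e$ contains a covector.*

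*They imply that $H$ is Helly. If $H$ is perfect, they are equivalent to $H$ being Helly, and also to:*

5. *The covector sets over $H$ are exactly the cones satisfying (E′) and (C).*

Section 4 gives non-stringent hyperfields with these properties. For products of sign and tropical hyperfields, it also replaces (C) by explicit binary compositions.

Anderson conjectured that $X\boxplus Y$ contains a covector whenever $X,Y$ are covectors over a hyperfield [A, Conjecture 7.1]. She also left open whether the phase hyperfield $\mathbb P$ has a composition operation, and whether every flat of a $\mathbb P$-matroid is the zero set of a covector [A, §6.1].

**Theorem D.**

1. *The conjecture is false. There is a complex-realizable $\mathbb P$-matroid of rank $5$ on $11$ elements with two covectors whose hypersum contains no covector.*
2. *$\mathbb P$ has no composition operation.*
3. *Nevertheless, every flat of every strong $\mathbb P$-matroid is the zero set of a covector.*

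## 2. Conventions

A tract is $F=G\cup\{0\}$, where $G$ is a group, together with a set $N\subseteq\mathbb N[G]$ of *null* formal sums. We require that $0\in N$, that $1\notin N$, that $N$ is stable under left and right multiplication by $G$, and that there is a unique $-1\in G$ with $1+(-1)\in N$. It follows that $-1$ is central, and that $a+b\in N$ if and only if $b=-a$. In a hyperfield, a formal sum is null when its hypersum contains $0$.

Put $L\cdot X=\sum_eL(e)X(e)$, and write $L\perp X$ if this sum is null. We use no conjugation. This only replaces circuits by their conjugates and does not change covector sets.

We use the dual-pair description of matroids ([BB, Theorem 3.26]; see [BP, S] for the skew case). A **strong $F$-matroid** $M$ consists of an ordinary matroid on $E$ and sets $\mathcal C,\mathcal D\subseteq F^E$ such that:

- $\mathcal C$ consists of one left $G$-orbit of vectors with support $K$ for each circuit $K$;
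- $\mathcal D$ consists likewise of one right $G$-orbit for each cocircuit;
- $C\perp D$ for all $C\in\mathcal C$ and $D\in\mathcal D$.

For a **weak** matroid, orthogonality is required only when $|\underline C\cap\underline D|\le3$. The covectors and vectors are
$$\mathcal V^*(M)=\{X:C\perp X\text{ for all }C\in\mathcal C\},\qquad \mathcal V(M)=\{U:U\perp D\text{ for all }D\in\mathcal D\}.$$

Minors of strong matroids are strong [BB; BP, §2]. The circuits of $M\backslash e$ are the restrictions of the circuits vanishing at $e$. Its cocircuits are the minimal nonzero restrictions of cocircuits. Contraction is dual.

We use three standard facts about ordinary matroids [O].

- A set is a union of cocircuits if and only if it meets no circuit in exactly one element.
- For distinct elements $e,f$ of a circuit $K$, some cocircuit meets $K$ exactly in $\{e,f\}$. In particular, $\mathcal D$ determines $\mathcal C$.
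- If $f\in T\subseteq E$, then either some cocircuit inside $T$ contains $f$, or some circuit meets $T$ exactly in $\{f\}$.

## 3. Axioms over tracts

### Proof of Theorem A(1)

**Step 1. If $\mathcal D(M)\subseteq W\subseteq\mathcal V^*(M)$, then every covector $X$ is eliminable over $W$.**

Take $e_j,Y_j,f$ as in the definition, and put
$$T=\Big(\underline X\cup\bigcup_j\underline{Y_j}\Big)\setminus\{e_1,\dots,e_k\}.$$
The sum at $f$ is not null, so $f\in T$. If a cocircuit inside $T$ contains $f$, it provides $Z$.

Otherwise there is $C\in\mathcal C$ with $\underline C\cap T=\{f\}$ and $C(f)=1$. Since $\underline C\cap\underline{Y_j}\subseteq\{e_j,f\}$, orthogonality gives $Y_j(f)=C(e_j)X(e_j)$. Hence
$$X(f)+\sum_jY_j(f)=C\cdot X\in N,$$
a contradiction.

In Steps 2 and 3, let $W$ be any cone satisfying (E). Let $\mathcal D$ be the set of its nonzero members of minimal support.

**Step 2. The supports of $\mathcal D$ are the cocircuits of a matroid, each carrying one orbit. Every support in $W$ is a union of cocircuits.**

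Let $X,Y\in W$ and $e\in\underline X\cap\underline Y$. Scale $Y$ so that $Y(e)=-X(e)$. By (E) with $k=1$, whenever $X(f)\ne-Y(f)$ there is $Z\in W$ with
$$f\in\underline Z\subseteq(\underline X\cup\underline Y)\setminus\{e\}.$$
If $X,Y\in\mathcal D$ have the same support, minimality therefore forces $X=-Y$. If they have different supports, choosing $f\in\underline X\setminus\underline Y$ gives the ordinary circuit elimination axiom for the supports of $\mathcal D$. This proves the first assertion.

Now let $X\in W$ and $f\in\underline X$. Choose $Z\in W$ of minimal support subject to $f\in\underline Z\subseteq\underline X$. If $Z\notin\mathcal D$, some $Y\in\mathcal D$ has $\underline Y\subsetneq\underline Z$, and then $f\notin\underline Y$. Eliminating an element of $\underline Y$ between $Z$ and $Y$, while retaining $f$, contradicts the choice of $Z$. So $Z\in\mathcal D$.

**Step 3. Each circuit $K$ of this matroid is the support of a vector $C$ that is orthogonal to every vector eliminable over $W$.**

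Fix $f\in K$. For each $e\in K\setminus\{f\}$, choose $D_e\in\mathcal D$ with $\underline{D_e}\cap K=\{e,f\}$ and $D_e(e)=1$. Define $C(f)=1$, $C(e)=-D_e(f)$, and $C=0$ off $K$.

Let $X$ be eliminable over $W$. For $e\in(K\setminus\{f\})\cap\underline X$, put $Y_e=-D_eX(e)$. These vectors satisfy the hypotheses in the definition, and
$$X(f)+\sum_eY_e(f)=C\cdot X.$$
If this sum were not null, we would obtain $Z\in W$ with $\underline Z\cap K=\{f\}$. This is impossible by Step 2. Thus $C\perp X$.

**Conclusion.** The left orbits of the vectors from Step 3, together with $\mathcal D$, form a strong matroid $M$ with $\mathcal D(M)\subseteq W\subseteq\mathcal V^*(M)$. By Steps 1 and 3, its covectors are exactly the vectors eliminable over $W$.

Conversely, suppose a cone $W$ satisfies $\mathcal D(M')\subseteq W\subseteq\mathcal V^*(M')$. Step 1 gives (E). Supports of covectors are unions of cocircuits, so the minimal nonzero supports in $W$ are the cocircuits of $M'$. Step 2 then gives $\mathcal D(M')=\mathcal D$, so $M'=M$. ∎

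### Proof of Theorem A(2) and A(3)

For $S\subseteq F^E$, put $S^\perp=\{X:L\perp X\text{ for all }L\in S\}$. Every such set is a cone satisfying (C). Thus covector sets satisfy (E) and (C). So does $\mathcal V(M)^\perp$, because
$$\mathcal D(M)\subseteq\mathcal V(M)^\perp\subseteq\mathcal V^*(M).$$

Conversely, let a cone $W$ satisfy (E) and (C), and let $M$ be its matroid. Choose one cocircuit from each of the finitely many orbits. Their span is $\mathcal V(M)^\perp$, so
$$\mathcal V(M)^\perp\subseteq W\subseteq\mathcal V^*(M).$$
If $F$ is perfect, the outer sets agree, and $W$ is a covector set. If $F$ is not perfect, they differ for some $M$. Then $\mathcal V(M)^\perp$ satisfies the axioms, but by the uniqueness in part (1) it is not a covector set. This proves (2).

Each set $\{L\}^\perp$ is a covector set. For $L=0$, take the free matroid. Otherwise take the matroid whose circuits are the multiples $aL$, $a\in G$. Its cocircuit supports are the singletons outside $\underline L$ and the pairs inside $\underline L$, and each carries one orbit orthogonal to $L$.

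Consequently, a rule "$X_1,\dots,X_k\in W\Rightarrow Z\in W$" that holds for all covector sets has $Z\in\langle X_1,\dots,X_k\rangle$. Every such rule follows from (C), so (3) follows from (2). ∎

### Proof of Corollary B

The idea of enlarging a tract to a perfect one appears in [BZ]. Let $N^\sharp$ be $N$ together with all sums of at least four nonzero terms. We first check that this null set gives a perfect tract, which also follows from [BZ].

Let $U$ be a vector and $X$ a covector over it, and put $I=\underline U\cap\underline X$. We may assume $1\le|I|\le3$. Delete $E\setminus\underline U$ and contract $\underline U\setminus I$. By the description of minors, $U|_I$ and $X|_I$ are a vector and a covector of the resulting matroid on $I$. This matroid or its dual has rank at most one, and in rank at most one every nonzero covector is a cocircuit. Hence $U\perp X$.

Let $\widehat N$ be the intersection of all perfect null sets between $N$ and $N^\sharp$, and let $\widehat F$ be the resulting tract. A strong matroid, a vector and a covector over $\widehat F$ remain such for each of these null sets. Therefore $\widehat F$ is perfect.

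The tracts $F$ and $\widehat F$ have the same null sums of at most three terms, and so the same weak matroids. Weak matroids over a perfect tract are strong [BB, Theorem 3.46]. Now apply Theorem A to $\widehat F$. ∎

## 4. Classical elimination over hyperfields

For hypersums $A,B$, we have $A\cap B\neq\emptyset$ if and only if $0\in A\boxplus(-B)$. Also, $0\in B$ implies $A\subseteq A\boxplus B$.

Call a family $(A_e)$ *consistent* if it satisfies the hypothesis of Theorem C(4). Such families correspond to the generalized covectors of [BZ]. As there, we handle them by series and parallel extensions.

- If $e$ is not a coloop, the **series extension** adds an element $e'$. Its circuits are those of $M$, extended by $C(e')=C(e)$. Its cocircuits are those of $M$, those of $M$ with the entry at $e$ moved to $e'$, and the vectors $(a,-a)$ on $\{e,e'\}$.
- If $e$ is not a loop, the **parallel extension** is defined by exchanging circuits and cocircuits in this description.

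Orthogonality is immediate from these lists, so both extensions are strong matroids.

### Proof of Theorem C

**(4)⇒(2).** Put $A_e=\{\alpha\}$ and $A_f=X(f)\boxplus Y(f)$ for $f\ne e$. For any circuit $C$,
$$-C(e)X(e)\in\boxplus_{f\ne e}C(f)X(f),$$
and likewise for $Y$. Adding gives $-C(e)\alpha\in\boxplus_{f\ne e}C(f)A_f$. The family is therefore consistent, and (4) supplies $Z$.

**(2)⇒(1).** Take $\alpha=0$.

**Each of (1) and (3) implies (4).** Write each $A_e$ with $n_e\ge1$ terms. We induct on $\sum_e(n_e-1)$, simultaneously for all matroids. If this number is zero, the family is itself a covector.

Otherwise write some $A_e=A'\boxplus a$, where $A'$ has $n_e-1$ terms. If $e$ is a loop, then $0\in A_e$ and we may replace $A_e$ by $\{0\}$. If $e$ is a coloop, we may replace $A_e$ by any one of its elements. In both cases induction applies.

In the remaining case, let $M^s$ be the series extension at $e$. Placing $A'$ at $e$ and $\{a\}$ at $e'$ gives a consistent family for $M^s$. By induction its product contains a covector $X$. It suffices to find a covector of $M$ that agrees with $X$ on $E\setminus\{e\}$ and whose value at $e$ lies in $X(e)\boxplus a$. We may assume $a\neq0$.

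Under (1), eliminate $e'$ between $X$ and the cocircuit with entries $a,-a$ at $e,e'$. The restriction of the result to $E$ is the required covector.

Under (3), add $e''$ in parallel to $e$ in $M$, and then add $e'$ in series with $e$. Deleting $e''$ gives $M^s$, so $X$ extends to $e''$. The circuit $(1,1,-1)$ on $(e,e',e'')$ gives $X(e'')\in X(e)\boxplus a$. The circuits of $M$ with their $e$-entry moved to $e''$ show that using the value $X(e'')$ at $e$ gives a covector of $M$.

For the two implications to (3) below, let $Y$ be a covector of $M\backslash e$. We may assume that $e$ is not a coloop. For each of the finitely many circuits $C$ with $C(e)=-1$, put
$$P_C=\boxplus_{f\ne e}C(f)Y(f).$$
A value at $e$ extends $Y$ to a covector exactly when it lies in every $P_C$.

**(4)⇒(3).** It suffices to find one hypersum $T$ containing every $P_C$. Indeed, $T$ at $e$ and the singletons $\{Y(f)\}$ elsewhere then form a consistent family.

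Choose a basis $B$ avoiding $e$, with fundamental cocircuits $R_b$ normalized by $R_b(b)=1$. The fundamental circuits avoiding $e$ give
$$Y(f)\in\boxplus_{b\in B}R_b(f)Y(b)\qquad(f\ne e).$$
Orthogonality also gives $R_b(e)\in\boxplus_{f\ne e}C(f)R_b(f)$. Fix $a\in\boxplus_bR_b(e)Y(b)$. Then
$$T_C=\boxplus_{f\ne e}\ \boxplus_{b\in B}\ C(f)R_b(f)Y(b)$$
contains both $P_C$ and $a$. Put $T=a\boxplus\big(\boxplus_C(T_C\boxplus-a)\big)$. Each $T_C\boxplus-a$ contains $0$, so
$$T\supseteq a\boxplus T_C\boxplus-a\supseteq T_C\supseteq P_C$$
for every $C$.

**(4) implies that $H$ is Helly.** Take the rank-one matroid whose covectors are the constant vectors. A family is consistent for it exactly when its members intersect pairwise. A covector in the product gives a common element.

**If $H$ is perfect and Helly, then (3) holds.** It suffices to show that any two sets $P_C,P_{C'}$ meet. In $M\backslash e$, add a parallel copy $f'$ of each nonloop $f$. Setting $Y(f')=Y(f)$ extends $Y$ to a covector. Define $U(f)=C(f)$ and $U(f')=-C'(f)$, noting that $C$ and $C'$ vanish on the loops of $M\backslash e$.

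Each cocircuit of the new matroid comes from a cocircuit $D$ of $M$ by restricting and duplicating entries. Both $\boxplus_{f\ne e}C(f)D(f)$ and $\boxplus_{f\ne e}C'(f)D(f)$ contain $D(e)$. Hence $U$ is a vector. Perfection gives $U\perp Y$, which says that $0\in P_C\boxplus(-P_{C'})$.

**If $H$ is perfect, then (1)⇔(5).** Clearly (5) implies (1). For the converse, by Theorem A(2) it suffices to show that (E′) implies (E).

Given $X\in W$ and $e_j,Y_j,f$ as in the definition, put $Z_0=X$. Successively choose $Z_j\in W\cap(Z_{j-1}\boxplus Y_j)$ with $Z_j(e_j)=0$. This is possible because $Z_{j-1}(e_j)=X(e_j)$. The vector $Z_k$ vanishes at every $e_j$ and outside $\underline X\cup\bigcup_j\underline{Y_j}$. Finally, $Z_k(f)$ lies in $X(f)\boxplus Y_1(f)\boxplus\dots\boxplus Y_k(f)$, which does not contain $0$. ∎

### Non-stringent examples

Stringent hyperfields are perfect and have the elimination property [BP, Theorems 1 and 2]. By Theorem C they are Helly.

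Call a hyperfield *thick* if any finitely many sets $a\boxplus-a$, with $a\ne0$, have a common nonzero element. Every stringent hyperfield other than a skew field is thick. To see this, we use the classification of [BS], as stated in [BP, §1]. Such a hyperfield is either the Krasner or sign hyperfield, where the claim is clear, or has a nontrivial multiplicative map $\nu$ to an ordered group with $a\boxplus y=\{a\}$ whenever $\nu(y)<\nu(a)$. In the latter case, $y\in a\boxplus-a$ for all sufficiently small $y$.

The product tract $H_1\times H_2$ consists of the pairs with both or neither entries zero. A sum is null when both of its projections are null.

**Proposition 4.1.** *A finite product of thick, perfect, Helly hyperfields is again such a hyperfield. It therefore satisfies all five statements of Theorem C.*

*Proof.* It suffices to treat two factors. A hypersum that contains $0$ and has a nonzero term $a$ contains $a\boxplus-a$. Thus a thick hyperfield has the following property:

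$(*)$ If finitely many hypersums, each with a nonzero term, have a common element, then they have a common nonzero element.

In the product, put $S(a_1,\dots,a_n)=\{c:\sum_ja_j-c\in N\}$. These sets are nonempty by $(*)$. For nonzero $a_1,\dots,a_n$ with $n\ge2$, we claim that
$$S(a_1,\dots,a_n)=\bigcup_{x\in S(a_1,\dots,a_{n-1})}S(x,a_n).$$
The inclusion $\supseteq$ follows by projecting. For the other inclusion, let $c$ belong to the left side. In each factor, the projections of $a_1,\dots,a_{n-1}$ and those of $c,-a_n$ have intersecting hypersums. By $(*)$ these share a nonzero element, and the two elements so obtained form $x$.

Hence $a\boxplus b=S(a,b)$ is associative and has null set $N$. The remaining hyperfield axioms are immediate. Thickness holds componentwise. The Helly property is trivial for a family containing $\{0\}$, and otherwise follows componentwise using $(*)$.

Finally, strong matroids, vectors and covectors project to the same objects over each factor. So the product is perfect, as also noted in [BZ]. ∎

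For a concrete family, let $H=H_1\times\dots\times H_m$, where each factor is the sign hyperfield or the tropical hyperfield on $\mathbb R_{\ge0}$. For $m\ge2$, $H$ is not stringent: two elements that cancel in exactly one factor have more than one sum.

Let $\circ$ denote oriented-matroid composition in a sign factor and coordinatewise maximum in a tropical factor. Define $X\circ_jY$ to have component $X_j\circ Y_j$ in factor $j$, and component $Y_l\circ X_l$ in each factor $l\ne j$.

**Corollary 4.2.** *The covector sets over this $H$ are exactly the cones that satisfy (E′) and are closed under $\circ_1,\dots,\circ_m$.*

*Proof.* In each factor, covectors are closed under $\circ$, and every nonzero covector is a composition of cocircuits [BLSWZ, §3.7; MT]. A covector over $H$ is a tuple of covectors with a common support. Together with Proposition 4.1, this proves necessity.

Conversely, (E′) implies (E), so $\mathcal D(M)\subseteq W\subseteq\mathcal V^*(M)$ for some $M$. Let $X$ be a nonzero covector. Write $X_j$ as a composition of cocircuits, lift them to cocircuits of $M$, and compose the lifts using $\circ_j$. This gives $X^{(j)}\in W$ with support $\underline X$ and $j$th component $X_j$.

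Rescale so that $X^{(j)}_l\le X_l$ in each tropical factor $l\ne j$. Then
$$X=X^{(m)}\circ_m\big(\cdots\circ_3(X^{(2)}\circ_2X^{(1)})\big)\in W.\qquad∎$$

### Anderson's list of hyperfields

Theorem C decides properties (1)–(4) for all ten hyperfields listed in [A, §1.1]. Six are stringent and have these properties.

The phase, tropical phase and tropical complex hyperfields do not. In each, the three arcs of length $150^\circ$ centred at the cube roots of unity are hypersums that violate the Helly property.

In the triangle hyperfield, $a\boxplus b=[\,|a-b|,a+b\,]$. Hypersums are intervals, so it is Helly, but deletion fails. On $\{0,1,2,3,4\}$, put $\varphi(0,1)=2$ and $\varphi=1$ on all other unordered pairs of distinct elements. The Plücker relations have terms $(1,1,1)$ or $(2,1,1)$, so this is a strong rank-two matroid. Its circuit on $\{a,b,c\}$ is $(\varphi(b,c),\varphi(a,c),\varphi(a,b))$.

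The vector $(1,2,1,1)$ on $\{1,2,3,4\}$ is a covector of the deletion of $0$. An extension would need a value at least $3$ at $0$, by the circuit $\{0,1,2\}$, and at most $2$, by the circuit $\{0,3,4\}$. So the Helly property alone is insufficient.

We do not know whether properties (1)–(4) imply perfection.

## 5. The phase hyperfield

In $\mathbb P=S^1\cup\{0\}$, a sum $\sum z_e$ is null when $\sum r_ez_e=0$ in $\mathbb C$ for some positive reals $r_e$. For nonzero $z,w$ with $w\ne\pm z$, the set $z\boxplus w$ is the shorter open arc between them. Also $z\boxplus z=\{z\}$ and $z\boxplus-z=\{0,z,-z\}$.

A complex vector configuration defines a strong $\mathbb P$-matroid whose circuits are the phases of its minimal dependencies. Write $[t]$ for the phase with argument $t$ degrees.

### Proof of Theorem D(1)

Let $M_1$ be the $\mathbb P$-matroid of the six vectors
$$f_k=(\cos45k^\circ,\ \sin45k^\circ,\ 0)\quad(0\le k\le3),\qquad p=(1,-i,1),\qquad q=(0,0,1).$$
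Its circuit supports are the triples of $f$'s and the sets $\{p,q,f_j,f_k\}$. For $j<k<l$, the vector $f_k$ is a positive combination of $f_j$ and $f_l$. For $j<k$, Cramer's rule gives
$$\sin\big(45(k-j)^\circ\big)\,(p-q)=[90-45k]\,f_j+[-90-45j]\,f_k.$$
Thus $Z$ is a covector exactly when both of the following hold:

- $Z(f_k)\in Z(f_j)\boxplus Z(f_l)$ for all $j<k<l$;
- $Z(p)\boxplus-Z(q)$ meets $A_{jk}=[90-45k]Z(f_j)\boxplus[-90-45j]Z(f_k)$ for all $j<k$.

In the order $(f_0,f_1,f_2,f_3,p,q)$, put
$$X=(0,0,0,0,1,1),\qquad Y=([-15],[60],[75],[150],[30],[90]).$$
Clearly $X$ is a covector. The vector $Y$ satisfies the first condition, since its first four arguments increase within an interval shorter than $180^\circ$. For $Y$ we have
$$A_{02}=\{[-15]\},\qquad A_{13}=\{[15]\},$$
$$A_{01}=A_{23}=[-30]\boxplus[30],\qquad A_{03}=A_{12}=[-60]\boxplus[60].$$
All six sets meet $Y(p)\boxplus-Y(q)=[30]\boxplus[-90]$. So $Y$ is a covector.

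**Claim.** *Every covector $Z\in X\boxplus Y$ has $Z(p)=[s]$ with $15<s<30$.*

Such a $Z$ agrees with $Y$ on the $f_k$. Moreover, $Z(p)=[s]$ and $Z(q)=[t]$ with $0<s<30$ and $0<t<90$. The set $[s]\boxplus[t+180]$ must contain both $[-15]$ and $[15]$. If $t\le s$, its nonzero elements have arguments in $(0,210)$, so it misses $[-15]$. Hence $t>s$, and it is the arc with arguments in $(t-180,s)$. It contains $[15]$ only if $s>15$. This proves the claim.

Let $M_2$ come from the complex conjugate configuration. It has covectors $X'=[30]\overline Y$ and $Y'=[30]\overline X$, and these satisfy $X'(p)=X(p)$ and $Y'(p)=Y(p)$.

Glue the two configurations along $p$ in $(\mathbb C^3\oplus\mathbb C^3)/\mathbb C(p,-\overline p)$. This parallel connection $M$ has rank $5$ and $11$ elements. Its circuits are those of $M_1$ and $M_2$, together with the multiples of the vectors $(C_1,-C_2)$ with $p$-entry replaced by zero, where $C_1,C_2$ are circuits of the two parts with $C_1(p)=C_2(p)=1$.

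A vector $Z$ is a covector of $M$ exactly when both restrictions are covectors. Indeed, in that case $-Z(p)$ lies in $\boxplus_{e\ne p}C_j(e)Z(e)$ for $j=1,2$, which gives orthogonality to the mixed circuits.

Thus $(X,X')$ and $(Y,Y')$ are covectors of $M$. Suppose their hypersum contains a covector, with restrictions $Z_1,Z_2$ and value $[s]$ at $p$, where $0<s<30$. Both $Z_1$ and $[30]\overline{Z_2}$ are covectors of $M_1$ in $X\boxplus Y$. The claim gives $s>15$ and $30-s>15$, a contradiction. ∎

### Proof of Theorem D(2)

A composition operation [A, Definition 6.3] assigns to each pair $X,Y$ a nonempty set of vectors in $\langle X,Y\rangle$ with support $\underline X\cup\underline Y$. Take
$$X=(1,1,1,1,1,0),\qquad Y=(1,i,-1,-i,0,1),$$
and suppose $Z\in\langle X,Y\rangle$ has full support. Read the first four indices cyclically, and write $Z(j+1)=[\rho_j]Z(j)$ with $-180<\rho_j\le180$.

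For each $w\in Y(j)\boxplus-Y(j+1)$, the vector with entries $1,-1,-w$ at $j,j+1,6$ and zeros elsewhere is orthogonal to $X$ and $Y$, and hence to $Z$. So $Z(j)\boxplus-Z(j+1)$ contains an open quarter circle. This forces $0<|\rho_j|\le90$.

For each $w\in1\boxplus i$, the same holds for the vector with entries $1,i,-w$ at $j,j+1,5$. So $Z(j)\boxplus iZ(j+1)$ also contains an open quarter circle. This forces $90\le\rho_j+90<180$.

Therefore $0<\rho_j<90$ for all four $j$. But $\sum_j\rho_j$ is a multiple of $360$, a contradiction. ∎

### Proof of Theorem D(3)

Call a real sign vector *balanced* if it is zero or contains both signs. A composition of balanced sign vectors is balanced. By Stiemke's theorem of the alternative, $\sum z_e$ is null in $\mathbb P$ if and only if $(\operatorname{sgn}\operatorname{Im}\mu z_e)_e$ is balanced for every $\mu\in S^1$. Angles in this proof are in radians.

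**A first approximation.** Let $A$ be a flat. Extend a basis of $A$ by $b_1,\dots,b_s$ to a basis $B$ of $M$. Let $R_j$ be the fundamental cocircuit of $b_j$, with $R_j(b_j)=1$. The layers
$$L_j=\{e:R_1(e)=\dots=R_{j-1}(e)=0,\ R_j(e)\neq0\}$$
partition $E\setminus A$. Put $X_0=\lambda_jR_j$ on $L_j$ and $X_0=0$ on $A$. Choose the $\lambda_j\in S^1$ so that
$$\frac{C(f)X_0(f)}{C(e)X_0(e)}\notin\mathbb R\tag{5.1}$$
whenever $C$ is a circuit and $e,f\in\underline C$ lie in different layers. This excludes only finitely many values of each ratio $\lambda_k/\lambda_j$.

**Ordering each layer.** Let $\varphi$ be a Grassmann–Plücker function of $M$. It is alternating, and fixing all but one argument gives zero or a cocircuit [BB]. For $j<k$, let $\psi(x,y)=\varphi(x,y,B\setminus\{b_j,b_k\})$, normalized by $\psi(b_j,b_k)=1$. Then $R_j=\psi(\cdot,b_k)$ and $R_k=\psi(b_j,\cdot)$. The three-term Plücker relations say that
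$$\psi(w,x)\psi(y,z)-\psi(w,y)\psi(x,z)+\psi(w,z)\psi(x,y)\in N.$$

For $p,q\in L_j$, define
$$D_{k,p}=\frac{\psi(p,\cdot)}{R_j(p)},\qquad d_k(p,q)=\frac{\psi(p,q)}{R_j(p)R_j(q)}.$$
The vector $D_{k,p}$ is a cocircuit. The relation for $(p,x,b_j,b_k)$ gives
$$D_{k,p}(x)=R_k(x)\quad\text{whenever }R_j(x)=0.\tag{5.2}$$
For $p,q,u\in L_j$, the relation for $(p,q,u,b_k)$ gives $d_k(p,q)+d_k(q,u)+d_k(u,p)\in N$.

Since $d_k$ is antisymmetric, the sign test shows that the relation $\operatorname{Im}(\lambda_k\lambda_j^{-1}d_k(p,q))\ge0$ is a total preorder on $L_j$. Choose $h_k:L_j\to\mathbb R$ with
$$\operatorname{sgn}(h_k(q)-h_k(p))=\operatorname{sgn}\operatorname{Im}\big(\lambda_k\lambda_j^{-1}d_k(p,q)\big).$$
For small $\varepsilon>0$, choose $\theta:L_j\to(-\varepsilon,\varepsilon)$ inducing the lexicographic preorder given by $(h_{j+1},\dots,h_s)$. On $L_s$ it is constant. Define
$$X(e)=X_0(e)\exp(i\theta(e))\quad(e\notin A),\qquad X|_A=0.$$

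**Verification.** We show that each circuit $C$ is orthogonal to $X$ for all sufficiently small $\varepsilon$. This suffices because there are finitely many circuit orbits.

We may assume $\underline C\not\subseteq A$. Let $L_j$ be the first layer meeting $\underline C$, and put $K=\underline C\cap L_j$. Since $K=\underline C\cap\underline{R_j}$, the terms $\sigma_e=C(e)X_0(e)$, $e\in K$, have null sum.

If these terms span $\mathbb C$ over $\mathbb R$, they positively span it. This persists under small perturbations, so $C\perp X$ by the sign test.

Otherwise scale $C$ so that all $\sigma_e$ are $\pm1$. Both signs occur. Extend $\sigma$ by zero off $K$. For $f\in\underline C$ in a later layer, put $\tau_f=\operatorname{sgn}\operatorname{Im}(C(f)X_0(f))$, which is nonzero by (5.1). For $t\in\mathbb R$, let $v_t$ be the sign vector with entries
$$v_t(e)=\sigma_e\operatorname{sgn}(\theta(e)-t)\quad(e\in K),\qquad v_t(f)=\tau_f,$$
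and zeros elsewhere. We claim that every $v_t$ is balanced.

First suppose $t=\theta(p)$ with $p\in L_j$. For $k>j$, the sign vector
$$w_k(x)=\operatorname{sgn}\operatorname{Im}\big(\lambda_kC(x)D_{k,p}(x)\big)$$
is balanced, because $C\perp D_{k,p}$. At $e\in K$ it equals $\sigma_e\operatorname{sgn}(h_k(e)-h_k(p))$. By (5.2), it vanishes on $A$. Also by (5.2), at $f\in\underline C\cap L_l$ with $l>j$, it is zero for $k<l$ and equals $\tau_f$ for $k=l$. Therefore
$$v_t=w_{j+1}\circ\dots\circ w_s$$
is balanced, the empty composition being zero.

For any other $t$, choose $p\in L_j$ with $\theta(p)$ nearest to $t$. Then $v_t=v_{\theta(p)}\circ(\pm\sigma)$, which is again balanced. This proves the claim.

Now apply the sign test to $C\cdot X$. Up to sign, $\mu=\exp(-it)$ with $-\varepsilon<t\le\pi-\varepsilon$. If $t\ge\varepsilon$, then $\sin(\theta(e)-t)<0$ throughout $K$, so both signs occur on $K$. If $|t|<\varepsilon$ and $\varepsilon$ is small enough, the sign vector in the test is exactly $v_t$. Hence $C\perp X$.

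So $X$ is a covector with zero set $A$. ∎
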